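\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]
  {\par\medskip\noindent\textbf{#1:}\ }{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nex}{\overline{\cE}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\rI}{\mathbf{I}}
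\newcommand{\liml}{\stackrel{\mathcal{L}}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the limit theorems for asymmetric bifurcating
autoregressive processes with missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of de Saporta, G\'egout-Petit and
Marsalle on least-squares estimation for a bifurcating autoregressive process
observed on a two-type Galton-Watson tree: strong consistency with its rate,
the quadratic strong law and asymptotic normality. Once the tree is fixed, the
estimation error is governed by an ordinary martingale read at geometrically
spaced times, and a single fourth moment bound gives both the rate and the
quadratic strong law. Moments of order four, instead of eight, suffice for
everything but the asymptotic normality of the variance estimators. Three
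limiting constants of the original statements are corrected.
\end{abstract}

\section{Introduction}

A bifurcating autoregressive (BAR) process describes how a quantitative trait
is passed on in a population of dividing cells. Cell $k$ splits into cells
$2k$ and $2k+1$, and the trait of each daughter is an affine function of the
trait of the mother, plus a noise which may be correlated between sisters. The
model is due to Cowan and Staudte \cite{CS86}. In its asymmetric version, used
to detect aging in \emph{Escherichia coli}, the affine function depends on the
parity of the daughter.

\smallskip

Guyon \cite{Guy07} analyzed the least-squares estimators of the asymmetric
model with bifurcating Markov chains, and Delmas and Marsalle \cite{DM10}
carried this method over to Galton-Watson trees. On the complete tree, Bercu,
de Saporta and G\'egout-Petit \cite{BSG09} used martingales to obtain an almost
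sure rate and a quadratic strong law. De Saporta, G\'egout-Petit and Marsalle
\cite{SGM11} proved the corresponding results when the observed cells form a
two-type Galton-Watson tree. Their theorems are the subject of this paper.

\smallskip

The proof in \cite{SGM11} has two long parts. The convergence of the design
matrix rests on a series of laws of large numbers and on pathwise bounds for
the sums of $X_k^2$ and $X_k^4$, obtained by expanding each trait $X_k$ along
its ancestral line. The rate and the quadratic strong law rest on the
decomposition of a self-normalized quadratic form into three auxiliary
processes, on a Riccati-type matrix inequality and on a lemma of Wei
\cite{Wei87}. This decomposition, taken from \cite{BSG09}, is also the one
used in the later papers \cite{Bla12a,Bla12b,BB15} on related models. Missing
data are considered again in \cite{SGM14}, with random coefficients, but for
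an i.i.d.\ noise and a one-type tree.

\smallskip

We show that these steps can be dispensed with. For the design matrix, we
average over the tree and work with one generation at a time, so that a
variance bound controls every error term. For everything else, we fix the
tree. The relevant martingale $M_n$ then has a deterministic number $N_n$ of
terms, and $N_n$ grows geometrically. As a result, the variables
$(M_n^2-\langle M\rangle_n)/N_n$ have exponentially decaying covariances, and
the quadratic strong law is just their law of large numbers. Besides the
classical limit theorem for Galton-Watson processes, we only quote three
textbook facts on martingales, recalled in Section~\ref{sec tools}. No result
of \cite{SGM11} or \cite{BSG09} is used.

\smallskip

The ingredients have precedents. The recursion for the empirical moments, the
filtration by pairs of sisters and the idea of revealing the whole tree at
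time zero are in \cite{SGM11}. Generation-wise $L^2$ estimates are used in
\cite{Guy07}. On the complete tree, Bercu and Blandin \cite{BB15} already
replace pathwise bounds by moment bounds and orthogonality, through the
Rademacher-Menchov theorem. The centering $M_n^2-\langle M\rangle_n$ appears
in the quadratic strong law of Maaouia and Touati \cite[Lemma~3.4]{MT05} for
multitype branching processes. Covariance estimates along geometric times are
a standard route to the almost sure central limit theorem \cite{LP90}. Finally,
the use of the subsequence of squares goes back to Rajchman, and we fill the
gaps by monotonicity as in \cite{Ete81}. Our contribution is to show that these
elementary devices are enough for all the theorems of \cite{SGM11}.

\smallskip

Section~\ref{sec model} describes the model. Section~\ref{sec LS} defines the
estimators and states the theorems, with the corrected constants discussed in
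Remark~\ref{rem constants}. Section~\ref{sec mart} presents the two
intermediate results we need. They are proved in Sections~\ref{sec design}
and~\ref{sec geo}, and the theorems are deduced in Section~\ref{sec proofs}.

\section{Joint model}
\label{sec model}

We keep most of the notation of \cite{SGM11}, and refer to the numbering of
its arXiv version. The letter $C$ stands for a finite constant that may change
from line to line and does not depend on the cell or the generation.

\subsection{Bifurcating autoregressive processes}

For $k\geq1$, let
\begin{equation}\label{defbar}
X_{2k}=a+bX_k+\veps_{2k},\qquad X_{2k+1}=c+dX_k+\veps_{2k+1},
\end{equation}
where $\dE[X_1^4]<\infty$ and $\beta=\max(|b|,|d|)<1$. We also write
$(a_0,b_0)=(a,b)$ and $(a_1,b_1)=(c,d)$. Even cells have type $0$ and odd cells
have type $1$. Set
\[
\dG_n=\{2^n,\ldots,2^{n+1}-1\},\qquad \dT_n=\{1,\ldots,2^{n+1}-1\},\qquad
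\cF_n=\sigma\{X_k,\ k\in\dT_n\}.
\]
The hypotheses on the noise are the following, for all $n\geq0$, $k\in\dG_n$
and $i\in\{0,1\}$.
\begin{description}
\item[(HN.1)] The noise is in $L^4$ and, for some constants $\sigma^2>0$,
$\rho$ and $\tau^4$, almost surely
\[
\dE[\veps_{2k+i}|\cF_n]=0,\quad \dE[\veps_{2k+i}^2|\cF_n]=\sigma^2,\quad
\dE[\veps_{2k}\veps_{2k+1}|\cF_n]=\rho,\quad \dE[\veps_{2k+i}^4|\cF_n]=\tau^4.
\]
\item[(HN.2)] Given $\cF_n$, the pairs $(\veps_{2l},\veps_{2l+1})$,
$l\in\dG_n$, are independent.
\item[(HN.3)] One has $\sup_l\dE[\veps_l^8]<\infty$ and
$\dE[\veps_{2k}^2\veps_{2k+1}^2|\cF_n]=\nu^2\tau^4$ a.s.\ for a constant
$\nu^2$.
\end{description}
All three follow from the standing assumptions of \cite{SGM11}. Since
$\|X_{2k+i}\|_{L^4}\leq C+\beta\|X_k\|_{L^4}$ by \eqref{defbar} and
(\textbf{HN.1}), induction on the generation gives
\begin{equation}\label{momX}
\sup_{k\geq1}\dE[X_k^4]<\infty.
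\end{equation}

\subsection{Observation process}

Let $\bs\zeta_k=(\zeta_k^0,\zeta_k^1)$, $k\geq1$, be independent random
elements of $\{0,1\}^2$. The law of $\bs\zeta_k$ is $p^{(m)}$ if $k\geq2$ has
type $m$, and $\bs\zeta_1$ may have either law. Cell $k$ is observed when
$\delta_k=1$, where
\[
\delta_1=1,\qquad \delta_{2k+j}=\delta_k\zeta_k^j\quad\text{for } j\in\{0,1\}.
\]
The mean matrix $\bs P$ has entries $p_{mj}=\dE[\zeta_{2+m}^j]$.
\begin{description}
\item[(HI)] The family $(\bs\zeta_k)$ is independent of the family $(X_k)$.
\item[(HO)] The $p_{mj}$ are positive, and the Perron eigenvalue $\pi$ of
$\bs P$ satisfies $\pi>1$.
\end{description}
Let $\bs z=(z^0,z^1)$ and $\bs y=(y^0,y^1)^t$ be positive left and right
eigenvectors for $\pi$, with $z^0+z^1=1$. Write $\dG_n^*$ and $\dT_n^*$ for the
observed parts of $\dG_n$ and $\dT_n$, and $\dT_n^{*01}$ for the set of cells of
$\dT_n$ with two observed daughters. The row vector $\bs Z_n=(Z_n^0,Z_n^1)$
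counts the cells of $\dG_n^*$ by type. Finally, $\cE$ is the event that some
$\dG_n^*$ is empty, and $\nex$ is its complement.

The process $(\bs Z_n)$ is a positively regular supercritical Galton-Watson
process with bounded offspring. By the classical limit theorem
\cite[Chapter~V]{AN72}, one has $\dP(\nex)>0$, and there is a finite random
variable $W\geq0$ such that
\begin{equation}\label{limGW}
\lim_{n\to\infty}\pi^{-n}\bs Z_n=W\bs z\qquad\text{and}\qquad
\{W>0\}=\nex\qquad\text{a.s.}
\end{equation}
In particular, $N_n=|\dT_{n-1}^*|$ satisfies $\pi^{-n}N_n\to W/(\pi-1)$ a.s.
Moreover, $\dE[\bs Z_{n+1}]\bs y=\pi\dE[\bs Z_n]\bs y$ for $n\geq1$, so that
$\dE[|\dG_n^*|]\leq C\pi^n$.

\section{Least-squares estimation}
\label{sec LS}

\subsection{Definition of the estimators}

Let $\bs\phi_k=(1,X_k)^t$ and, for $i,j\in\{0,1\}$,
\[
\bs S_n^{i,j}=\sum_{k\in\dT_n}\delta_{2k+i}\delta_{2k+j}\,\bs\phi_k\bs\phi_k^t,
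\qquad
\bs\Sigma_n=\begin{pmatrix}\bs S_n^{0,0}&0\\0&\bs S_n^{1,1}\end{pmatrix}.
\]
For $n\geq1$, the least-squares estimator of $\bs\theta=(a,b,c,d)^t$ is
\begin{equation}\label{defLS}
\wh{\bs\theta}_n=(\wh a_n,\wh b_n,\wh c_n,\wh d_n)^t
=\bs\Sigma_{n-1}^{-1}\sum_{k\in\dT_{n-1}}
\begin{pmatrix}\delta_{2k}X_{2k}\,\bs\phi_k\\
\delta_{2k+1}X_{2k+1}\,\bs\phi_k\end{pmatrix}.
\end{equation}
If $\bs\Sigma_{n-1}$ is singular, it is replaced by $\bs\Sigma_{n-1}+\rI_4$. We
shall see that on $\nex$ this happens finitely often. We put
$\wh{\bs\theta}_0=0$. The residuals attached to a mother $k\in\dG_\ell$ are
\[
\wh\veps_{2k}=\delta_{2k}(X_{2k}-\wh a_\ell-\wh b_\ell X_k),\qquad
\wh\veps_{2k+1}=\delta_{2k+1}(X_{2k+1}-\wh c_\ell-\wh d_\ell X_k),
\]
and, with the convention $0/0=0$, the estimators of $\sigma^2$ and $\rho$ are
\[
\wh\sigma_n^2=\frac1{|\dT_n^*|}\sum_{k\in\dT_{n-1}}
(\wh\veps_{2k}^{\,2}+\wh\veps_{2k+1}^{\,2}),\qquad
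\wh\rho_n=\frac1{|\dT_{n-1}^{*01}|}\sum_{k\in\dT_{n-1}}
\wh\veps_{2k}\wh\veps_{2k+1}.
\]
The same formulas with $\delta_l\veps_l$ in place of $\wh\veps_l$ define
$\sigma_n^2$ and $\rho_n$.

\subsection{Main results}

We first describe the limits. Set $\bs Q=\bs P/\pi$, $\bs A=\diag(a,c)$ and
$\bs B=\diag(b,d)$, and equip row vectors with the norm
$|\bs w|_y=|w^0|y^0+|w^1|y^1$. As $\bs Q$ has positive entries and
$\bs Q\bs y=\bs y$,
\begin{equation}\label{contraction}
|\bs w\bs Q\bs B^q|_y\leq\beta\,|\bs w|_y\qquad\text{for }q\in\{1,2\}.
\end{equation}
There are therefore unique row vectors $\bs u$ and $\bs v$ such that
\begin{equation}\label{fixed}
\bs u=\bs u\bs Q\bs B+\bs z\bs A,\qquad
\bs v=\bs v\bs Q\bs B^2+2\bs u\bs Q\bs A\bs B+\bs z(\bs A^2+\sigma^2\rI_2).
\end{equation}
For $i,j,m\in\{0,1\}$, define
\[
\bs K^m=\begin{pmatrix}z^m&u^m\\u^m&v^m\end{pmatrix},\qquad
\bs L^{i,j}=\sum_{m=0}^1\dE[\zeta_{2+m}^i\zeta_{2+m}^j]\,\bs K^m,\qquad
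\bs L^j=\bs L^{j,j}=p_{0j}\bs K^0+p_{1j}\bs K^1,
\]
\[
\bs\Sigma=\begin{pmatrix}\bs L^0&0\\0&\bs L^1\end{pmatrix},\qquad
\bs\Gamma=\begin{pmatrix}\sigma^2\bs L^0&\rho\bs L^{0,1}\\
\rho\bs L^{0,1}&\sigma^2\bs L^1\end{pmatrix}.
\]
These are the matrices $\bs\Sigma$ and $\bs\Gamma$ of \cite{SGM11}: multiplying
\eqref{fixed} on the right by $\bs P$ shows that the vectors called $\bs h$ and
$\bs k$ there are $(\bs u\bs P)^t$ and $(\bs v\bs P)^t$. The upper left entry of
$\bs L^{0,1}$ is $\bar p=z^0p^{(0)}(1,1)+z^1p^{(1)}(1,1)$. It is positive,
because $1<\pi=\sum_m z^m(p_{m0}+p_{m1})\leq1+\bar p$.

The first theorem gives the rate of convergence of $\wh{\bs\theta}_n$ and the
quadratic strong law.

\begin{Theorem}\label{th theta}
Assume \emph{(\textbf{HN.1})}, \emph{(\textbf{HN.2})}, \emph{(\textbf{HO})} and
\emph{(\textbf{HI})}. Almost surely on $\nex$, for every $\eta>1/2$,
\begin{equation}\label{rate}
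\|\wh{\bs\theta}_n-\bs\theta\|^2=o\Big(\frac{n^\eta}{|\dT_{n-1}^*|}\Big),
\qquad\text{and in particular}\qquad
\|\wh{\bs\theta}_n-\bs\theta\|^2
=\cO\Big(\frac{\log|\dT_{n-1}^*|}{|\dT_{n-1}^*|}\Big).
\end{equation}
Furthermore, almost surely on $\nex$,
\begin{equation}\label{QSL}
\lim_{n\to\infty}\frac1n\sum_{\ell=1}^n|\dT_{\ell-1}^*|\,
(\wh{\bs\theta}_\ell-\bs\theta)^t\bs\Sigma(\wh{\bs\theta}_\ell-\bs\theta)
=4\sigma^2.
\end{equation}
\end{Theorem}

The second one concerns the noise parameters. Let
$\gamma=\tr\big(\bs L^{0,1}(\bs L^1)^{-1}\bs L^{0,1}(\bs L^0)^{-1}\big)$.

\begin{Theorem}\label{th var}
Under the same assumptions, almost surely on $\nex$, one has
$\wh\sigma_n^2\to\sigma^2$, $\wh\rho_n\to\rho$ and
\begin{gather}
\lim_{n\to\infty}\frac1n\sum_{k\in\dT_{n-1}}\sum_{i=0}^1
\delta_{2k+i}(\wh\veps_{2k+i}-\veps_{2k+i})^2
=\lim_{n\to\infty}\frac{|\dT_n^*|}{n}(\wh\sigma_n^2-\sigma_n^2)
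=4(\pi-1)\sigma^2,\label{sigma1}\\
\lim_{n\to\infty}\frac1n\sum_{k\in\dT_{n-1}}\delta_{2k}\delta_{2k+1}
(\wh\veps_{2k}-\veps_{2k})(\wh\veps_{2k+1}-\veps_{2k+1})
=(\pi-1)\rho\gamma,\label{rho1}\\
\lim_{n\to\infty}\frac{|\dT_n^*|}{n}(\wh\rho_n-\rho_n)
=\frac{\pi(\pi-1)}{\bar p}\,\rho\gamma.\label{rho2}
\end{gather}
\end{Theorem}

The third one is the central limit theorem under
$\dP_{\nex}=\dP(\,\cdot\,|\nex)$.

\begin{Theorem}\label{th CLT}
Under the same assumptions, and with respect to $\dP_{\nex}$,
\begin{equation}\label{CLTtheta}
\sqrt{|\dT_{n-1}^*|}\,(\wh{\bs\theta}_n-\bs\theta)\liml
\cN(0,\bs\Sigma^{-1}\bs\Gamma\bs\Sigma^{-1}).
\end{equation}
If \emph{(\textbf{HN.3})} holds as well, then
\begin{gather}
\sqrt{|\dT_n^*|}\,(\wh\sigma_n^2-\sigma^2)\liml
\cN\Big(0,\ \tau^4-\sigma^4+\frac{2\bar p}{\pi}(\nu^2\tau^4-\sigma^4)\Big),
\label{CLTsigma}\\
\sqrt{|\dT_{n-1}^{*01}|}\,(\wh\rho_n-\rho)\liml\cN(0,\ \nu^2\tau^4-\rho^2).
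\label{CLTrho}
\end{gather}
\end{Theorem}

These are Theorems 3.2, 3.3 and 3.4 of \cite{SGM11}. The almost sure statements
are written there with the indicator of $\{|\dG_n^*|>0\}$. The two formulations
are equivalent, as this indicator is eventually zero on $\cE$.

\begin{Remark}\label{rem constants}
The constants in \eqref{QSL}, \eqref{rho1} and \eqref{rho2} differ from those
printed in \cite{SGM11}, which are incorrect in general. The limit in
\eqref{QSL} is given there as $4\sigma^2(\pi-1)/\pi$, although Theorem~4.4 of
that paper, from which it is derived, leads to $4\sigma^2$. The fully observed
case, where $\pi=2$, $\bar p=1$ and $\gamma=2$, provides a check. Our three
limits are then $4\sigma^2$, $2\rho$ and $4\rho$, in agreement with
\cite[Section~5]{BSG09}, whereas the formulas of \cite{SGM11} give $2\sigma^2$,
$4\rho$ and $2\rho$.
\end{Remark}

\section{Martingale approach}
\label{sec mart}

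From now on, (\textbf{HN.1}), (\textbf{HN.2}), (\textbf{HO}) and (\textbf{HI})
are in force. By a \emph{fixed tree} we mean a possible value of the sequence
$(\delta_k)$, treated as deterministic, the law of $(X_k)$ being unchanged.
Constants may depend on the fixed tree.

\subsection{Martingale property}
\label{sec mart prop}

Consider a fixed tree, and let $\cG_k=\sigma\{X_1,\ldots,X_{2k+1}\}$ for
$k\geq0$, so that $\cG_{2^n-1}=\cF_n$. For $k\in\dG_n$, the field $\cG_{k-1}$ is
generated by $\cF_n$ and the pairs $(\veps_{2l},\veps_{2l+1})$ with
$2^n\leq l<k$. By (\textbf{HN.2}), the pair $(\veps_{2k},\veps_{2k+1})$ thus has
the same conditional moments given $\cG_{k-1}$ as given $\cF_n$.

For any square integrable $(\cG_k)$-martingale difference sequence $(\bs D_k)$,
we write
\begin{equation}\label{defM}
\bs M_n=\sum_{k\in\dT_{n-1}}\bs D_k,\qquad
\langle\bs M\rangle_n=\sum_{k\in\dT_{n-1}}\dE[\bs D_k\bs D_k^t|\cG_{k-1}],\qquad
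\bs U_n=\frac{\bs M_n}{\sqrt{N_n}}.
\end{equation}
The main example is
\begin{equation}\label{mainM}
\bs D_k=\begin{pmatrix}\delta_{2k}\veps_{2k}\,\bs\phi_k\\
\delta_{2k+1}\veps_{2k+1}\,\bs\phi_k\end{pmatrix},
\qquad\text{for which}\qquad
\langle\bs M\rangle_n=\begin{pmatrix}
\sigma^2\bs S_{n-1}^{0,0}&\rho\bs S_{n-1}^{0,1}\\
\rho\bs S_{n-1}^{0,1}&\sigma^2\bs S_{n-1}^{1,1}\end{pmatrix}.
\end{equation}
It satisfies $\dE[\|\bs D_k\|^4]\leq C\delta_k$, by \eqref{momX} and because
$\dE[\veps_{2k+i}^4\|\bs\phi_k\|^4]=\tau^4\dE[\|\bs\phi_k\|^4]$. Substituting
\eqref{defbar} into \eqref{defLS} gives, whenever $\bs\Sigma_{n-1}$ is
invertible,
\begin{equation}\label{error}
\wh{\bs\theta}_n-\bs\theta=\bs\Sigma_{n-1}^{-1}\bs M_n.
\end{equation}

\subsection{Asymptotic results}

We need one result for each factor in \eqref{error}. The first is stated for
the random tree.

\begin{Proposition}\label{prop S}
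For $i,j\in\{0,1\}$, one has $\bs S_n^{i,j}/|\dT_n^*|\to\bs L^{i,j}$ almost
surely on $\nex$. The matrices $\bs L^0$ and $\bs L^1$ are positive definite.
\end{Proposition}

The second is stated for a fixed tree, and does not involve the autoregression.

\begin{Theorem}\label{th M}
Consider a fixed tree such that $\pi^{-n}N_n$ has a limit in $(0,\infty)$. Let
$(\bs D_k)$ be any vector-valued $(\cG_k)$-martingale difference sequence such
that $\dE[\|\bs D_k\|^4]\leq C\delta_k$, and such that
$\langle\bs M\rangle_n/N_n$ converges a.s.\ to a deterministic matrix $\bs G$.
Then
\begin{description}
\item[(i)] $\|\bs U_n\|^2=o(n^\eta)$ a.s.\ for every $\eta>1/2$,
\item[(ii)] $n^{-1}\sum_{\ell=1}^n\bs U_\ell\bs U_\ell^t\to\bs G$ a.s.,
\item[(iii)] $\bs U_n\liml\cN(0,\bs G)$.
\end{description}
\end{Theorem}

\subsection{Classical tools}
\label{sec tools}

We repeatedly use the elementary implication
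\begin{equation}\label{BC}
\sum_n\dE[Y_n^2]<\infty\quad\Longrightarrow\quad Y_n\to0\quad\text{a.s.}
\end{equation}
We also quote three facts about a square integrable real martingale difference
sequence $(d_k)$. Put $T_r=\sum_{k\leq r}d_k$ and
$V_r=\sum_{k\leq r}\dE[d_k^2|\cG_{k-1}]$.
\begin{description}
\item[Burkholder's inequality] \cite[Theorem~2.10]{HH80}. With a universal
constant, $\dE[T_r^4]\leq C\,\dE[(\sum_{k\leq r}d_k^2)^2]$.
\item[Strong law] \cite[Theorem~1.3.15]{Duf97}. Almost surely, $T_r$ converges
if $V_r$ stays bounded, and $T_r=o(V_r)$ otherwise.
\item[Central limit theorem] \cite[Corollary~3.1]{HH80}, under Lyapunov's
condition. Let $r_n\uparrow\infty$ and $s_n>0$ be deterministic. If
$V_{r_n}/s_n$ tends in probability to a constant $g$ and
$s_n^{-2}\sum_{k\leq r_n}\dE[d_k^4]\to0$, then
$T_{r_n}/\sqrt{s_n}\liml\cN(0,g)$.
\end{description}
Only the first of the three is needed for Theorem~\ref{th theta}.

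\section{Convergence of the increasing process}
\label{sec design}

In this section the tree is random. Let
$\cH_n=\cF_n\vee\sigma\{\bs\zeta_l,\ l\in\dT_{n-1}\}$ for $n\geq1$. For
$k\in\dG_n$, both $\delta_k$ and $X_k$ are $\cH_n$-measurable. By (\textbf{HI})
and (\textbf{HN.2}), given $\cH_n$, the vectors $\bs\zeta_k$ and the pairs
$(\veps_{2k},\veps_{2k+1})$, $k\in\dG_n$, are all independent. The former keep
their laws, and the latter keep the moments in (\textbf{HN.1}). The next lemma
allows us to replace a sum over a generation by its conditional expectation.

\begin{Lemma}\label{lem average}
Fix $i,j\in\{0,1\}$ and $q\in\{0,1,2\}$, and let $(Y_k)$ be one of the sequences
$(\delta_{2k+j}X_{2k+j}^q)$ and $(\delta_{2k+i}\delta_{2k+j}X_k^q)$. Then
\[
\lim_{n\to\infty}\pi^{-n}\sum_{k\in\dG_n}\big(Y_k-\dE[Y_k|\cH_n]\big)=0
\qquad\text{a.s.}
\]
\end{Lemma}

\begin{Proof}
Given $\cH_n$, the summands are independent and centered, so they are
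orthogonal. By (\textbf{HI}) and \eqref{momX}, $\dE[Y_k^2]\leq C\,\dE[\delta_k]$.
The normalized sum therefore has second moment at most
$C\pi^{-2n}\dE[|\dG_n^*|]\leq C\pi^{-n}$, and \eqref{BC} applies.
\end{Proof}

\begin{Proof}[Proof of Proposition~\ref{prop S}]
For $n\geq1$, define row vectors $\bs z_n$, $\bs u_n$ and $\bs v_n$ by
\[
\bs K_n^m=\begin{pmatrix}z_n^m&u_n^m\\u_n^m&v_n^m\end{pmatrix}
=\pi^{-n}\sum_{k\in\dG_n\text{ of type }m}\delta_k\,\bs\phi_k\bs\phi_k^t.
\]
If $k\in\dG_n$ has type $m$, then
\begin{align*}
\dE[\delta_{2k+j}X_{2k+j}|\cH_n]&=\delta_k\,p_{mj}\,(a_j+b_jX_k),\\
\dE[\delta_{2k+j}X_{2k+j}^2|\cH_n]&=\delta_k\,p_{mj}\,
\big((a_j+b_jX_k)^2+\sigma^2\big).
\end{align*}
Sum over $k\in\dG_n$ and divide by $\pi^{n+1}$. By Lemma~\ref{lem average},
almost surely,
\begin{align*}
\bs u_{n+1}&=\bs u_n\bs Q\bs B+\bs z_n\bs Q\bs A+o(1),\\
\bs v_{n+1}&=\bs v_n\bs Q\bs B^2+2\bs u_n\bs Q\bs A\bs B
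+\bs z_n\bs Q(\bs A^2+\sigma^2\rI_2)+o(1).
\end{align*}
By \eqref{limGW}, $\bs z_n\bs Q\to W\bs z$. Subtracting $W$ times the first
equation of \eqref{fixed} and using \eqref{contraction}, we get
\[
|\bs u_{n+1}-W\bs u|_y\leq\beta\,|\bs u_n-W\bs u|_y+o(1),
\]
so that $\bs u_n\to W\bs u$. With this limit in hand, the second equation of
\eqref{fixed} gives the same inequality for $\bs v_n-W\bs v$. Hence
$\bs K_n^m\to W\bs K^m$ a.s. Lemma~\ref{lem average}, applied to the second
sequence, now yields
\[
\pi^{-n}(\bs S_n^{i,j}-\bs S_{n-1}^{i,j})
=\sum_{m=0}^1\dE[\zeta_{2+m}^i\zeta_{2+m}^j]\,\bs K_n^m+o(1)
\longrightarrow W\bs L^{i,j}\qquad\text{a.s.}
\]
On $\nex$ we have $\pi^{-n}(|\dT_n^*|-|\dT_{n-1}^*|)\to W>0$, and the first claim
follows from the Stolz-Ces\`aro theorem.

Since $W\bs K^m$ is a limit of positive semidefinite matrices and
$\dP(W>0)>0$, the $\bs K^m$ are positive semidefinite, and so are the $\bs L^j$.
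The entries of $\bs L^j/\pi$ are $z^j$, $(\bs u\bs Q)^j$ and $(\bs v\bs Q)^j$.
Substituting \eqref{fixed} for $u^j$ and $v^j$ therefore gives
\[
\det\bs K^j=z^jv^j-(u^j)^2=\sigma^2(z^j)^2+b_j^2\det(\bs L^j/\pi)>0.
\]
Thus $\bs K^0$ and $\bs K^1$ are positive definite, and so is
$\bs L^j=p_{0j}\bs K^0+p_{1j}\bs K^1$.
\end{Proof}

\section{Asymptotic behavior of the main martingale}
\label{sec geo}

\begin{Proof}[Proof of Theorem~\ref{th M}]
By polarization and the Cram\'er-Wold device, we may assume that $D_k$ is real.
Only the $N_n$ indices $k\in\dT_{n-1}^*$ contribute to the sums in \eqref{defM}.
We apply Burkholder's inequality to $M_n$, then the Cauchy-Schwarz inequality
to both $\sum D_k^2$ and $\langle M\rangle_n$, and Jensen's inequality to the
terms of the latter. This gives
\begin{equation}\label{fourth}
\dE[M_n^4]+\dE[\langle M\rangle_n^2]
\leq CN_n\sum_{k\in\dT_{n-1}^*}\dE[D_k^4]\leq CN_n^2.
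\end{equation}

(i) By \eqref{fourth}, $\dE[(n^{-\eta}U_n^2)^2]\leq Cn^{-2\eta}$, and \eqref{BC}
applies.

(ii) Let $Y_n=(M_n^2-\langle M\rangle_n)/N_n$. The sequence $(Y_n)$ is bounded
in $L^2$ by \eqref{fourth}, and $(N_nY_n)$ is an $(\cF_n)$-martingale. Hence,
for $\ell\leq n$,
\[
\dE[Y_\ell Y_n]=\frac{N_\ell}{N_n}\,\dE[Y_\ell^2]\leq C\pi^{\ell-n}.
\]
It follows that $n^{-1}(Y_1+\cdots+Y_n)$ has second moment at most $C/n$. By
\eqref{BC}, it tends to $0$ a.s.\ along the squares $n=r^2$. Since
$U_\ell^2=Y_\ell+\langle M\rangle_\ell/N_\ell$, the sums
$H_n=U_1^2+\cdots+U_n^2$ satisfy $H_{r^2}/r^2\to G$ a.s. They are nondecreasing,
so for $r^2\leq n<(r+1)^2$,
\[
\frac{H_{r^2}}{(r+1)^2}\leq\frac{H_n}{n}\leq\frac{H_{(r+1)^2}}{r^2}.
\]
Therefore $H_n/n\to G$ a.s.

(iii) The central limit theorem applies with $r_n=2^n-1$ and $s_n=N_n$, because
$N_n^{-2}\sum_{k\leq r_n}\dE[D_k^4]\leq C/N_n\to0$.
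\end{Proof}

\section{Proof of the main results}
\label{sec proofs}

Every quantity in Section~\ref{sec LS} is a measurable function of the two
independent sequences $(\delta_k)$ and $(X_k)$. By \eqref{limGW},
Proposition~\ref{prop S} and Fubini's theorem, $\dP_{\nex}$-almost every value
of $(\delta_k)$ is a fixed tree for which $\pi^{-n}N_n$ has a limit in
$(0,\infty)$ and
\begin{equation}\label{quenched}
\bs S_{n-1}^{i,j}/N_n\to\bs L^{i,j}\qquad\text{a.s., for }i,j\in\{0,1\}.
\end{equation}
It is enough to prove the three theorems for each such tree. Indeed, almost
sure statements are transferred back to $\dP_{\nex}$ by Fubini's theorem, and
convergences in law by dominated convergence, as the limit laws do not depend
on the tree.

We fix such a tree for the rest of the paper. The growth of $N_n$ and the upper
left entry of \eqref{quenched} give
\begin{equation}\label{sizes}
|\dT_n^*|/N_n\to\pi\qquad\text{and}\qquad|\dT_{n-1}^{*01}|/N_n\to\bar p.
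\end{equation}
We shall use twice the following property of real sequences:
\begin{equation}\label{cesaro}
\text{if}\quad w_\ell\geq0,\quad\sum_{\ell\leq n}w_\ell=\cO(n)
\quad\text{and}\quad e_\ell\to0,\qquad\text{then}\quad
\sum_{\ell\leq n}e_\ell w_\ell=o(n).
\end{equation}

\subsection{Strong consistency and quadratic strong law}

\begin{Proof}[Proof of Theorem~\ref{th theta}]
By \eqref{quenched}, Theorem~\ref{th M} applies to the martingale \eqref{mainM}
with $\bs G=\bs\Gamma$. Moreover, $\bs\Sigma_{n-1}/N_n$ tends to the invertible
matrix $\bs\Sigma$, so \eqref{error} holds for large $n$. Hence\footnote{The
second $o(1)$ is zero for large $n$. Keeping it covers the variant where
$\rI_4$ is added to every $\bs\Sigma_{n-1}$, for which
$\wh{\bs\theta}_n-\bs\theta=(\bs\Sigma_{n-1}+\rI_4)^{-1}(\bs M_n-\bs\theta)$.}
\begin{equation}\label{xi}
\bs\xi_n:=\sqrt{N_n}\,(\wh{\bs\theta}_n-\bs\theta)
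=\big(\bs\Sigma^{-1}+o(1)\big)\big(\bs U_n+o(1)\big)\qquad\text{a.s.}
\end{equation}
As $\log N_n\sim n\log\pi$, statement \eqref{rate} follows from
Theorem~\ref{th M}(i). Next, \eqref{xi} gives
$\bs\xi_\ell\bs\xi_\ell^t=\bs\Sigma^{-1}\bs U_\ell\bs U_\ell^t\bs\Sigma^{-1}
+o(1+\|\bs U_\ell\|^2)$. By Theorem~\ref{th M}(ii) and \eqref{cesaro},
\begin{equation}\label{matrixQSL}
\lim_{n\to\infty}\frac1n\sum_{\ell=1}^n\bs\xi_\ell\bs\xi_\ell^t
=\bs\Sigma^{-1}\bs\Gamma\bs\Sigma^{-1}\qquad\text{a.s.}
\end{equation}
Multiply by $\bs\Sigma$ and take the trace. Both diagonal blocks of
$\bs\Gamma\bs\Sigma^{-1}$ equal $\sigma^2\rI_2$, which gives \eqref{QSL}.
\end{Proof}

\subsection{Strong consistency for the variance estimators}

\begin{Proof}[Proof of Theorem~\ref{th var}]
Split $\bs\xi_\ell$ into its two halves $\bs\xi_\ell^0,\bs\xi_\ell^1\in\dR^2$,
and let $R_k^i=\wh\veps_{2k+i}-\delta_{2k+i}\veps_{2k+i}$. For $k\in\dG_\ell$
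with $\ell\geq1$, we have
$R_k^i=-N_\ell^{-1/2}\delta_{2k+i}\,\bs\phi_k^t\bs\xi_\ell^i$, so that
\[
\sum_{k\in\dG_\ell}R_k^iR_k^j
=(\bs\xi_\ell^i)^t\,\frac{\bs S_\ell^{i,j}-\bs S_{\ell-1}^{i,j}}{N_\ell}\,
\bs\xi_\ell^j.
\]
The matrix in the middle tends to $(\pi-1)\bs L^{i,j}$ by \eqref{quenched}.
Write $\rho_{ij}=\sigma^2$ if $i=j$ and $\rho_{ij}=\rho$ otherwise. Then
\eqref{matrixQSL} and \eqref{cesaro} give
\begin{equation}\label{RR}
\lim_{n\to\infty}\frac1n\sum_{k\in\dT_{n-1}}R_k^iR_k^j
=(\pi-1)\,\rho_{ij}\tr\big(\bs L^{i,j}(\bs L^j)^{-1}\bs L^{i,j}(\bs L^i)^{-1}\big)
\qquad\text{a.s.}
\end{equation}
This limit is $2(\pi-1)\sigma^2$ if $i=j$ and $(\pi-1)\rho\gamma$ otherwise,
which proves the first limit in \eqref{sigma1}, and \eqref{rho1}.

Now expand
\[
\wh\veps_{2k+i}\wh\veps_{2k+j}
-\delta_{2k+i}\delta_{2k+j}\veps_{2k+i}\veps_{2k+j}
=R_k^iR_k^j+R_k^i\,\delta_{2k+j}\veps_{2k+j}+R_k^j\,\delta_{2k+i}\veps_{2k+i}.
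\]
To treat the cross terms, replace $R_k^i$ by $0$ in every generation $\ell$
where $\|\wh{\bs\theta}_\ell-\bs\theta\|>1$. By \eqref{rate}, this changes
finitely many terms a.s. The modified $R_k^i$ is $\cG_{k-1}$-measurable and
bounded by $\|\bs\phi_k\|$, so the products $R_k^i\delta_{2k+j}\veps_{2k+j}$
become square integrable martingale differences. The sum of their conditional
variances over $\dT_{n-1}$ is at most
$\sigma^2\sum_{k\in\dT_{n-1}}(R_k^i)^2$, which is $\cO(n)$ by \eqref{RR}. By the
strong law, the cross terms sum to $o(n)$ a.s. Consequently, almost surely,
\[
|\dT_n^*|(\wh\sigma_n^2-\sigma_n^2)=4(\pi-1)\sigma^2\,n+o(n),\qquad
|\dT_{n-1}^{*01}|(\wh\rho_n-\rho_n)=(\pi-1)\rho\gamma\,n+o(n).
\]
With \eqref{sizes}, this proves the second limit in \eqref{sigma1}, and
\eqref{rho2}.

It remains to show that $\sigma_n^2\to\sigma^2$ and $\rho_n\to\rho$. Let
$M_n^\sigma$ and $M_n^\rho$ be built as in \eqref{defM} from the martingale
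differences
\[
D_k^\sigma=\sum_{i=0}^1\delta_{2k+i}(\veps_{2k+i}^2-\sigma^2),\qquad
D_k^\rho=\delta_{2k}\delta_{2k+1}(\veps_{2k}\veps_{2k+1}-\rho).
\]
The cells of $\dT_{n-1}$ have $|\dT_n^*|-1$ observed daughters in total, so
\begin{equation}\label{Msigma}
|\dT_n^*|(\sigma_n^2-\sigma^2)=M_n^\sigma-\sigma^2,\qquad
|\dT_{n-1}^{*01}|(\rho_n-\rho)=M_n^\rho.
\end{equation}
By orthogonality and (\textbf{HN.1}), $M_n^\sigma/N_n$ and $M_n^\rho/N_n$ have
second moments at most $C/N_n$. They tend to $0$ a.s.\ by \eqref{BC}, and
\eqref{sizes} concludes.
\end{Proof}

\subsection{Asymptotic normality}

\begin{Proof}[Proof of Theorem~\ref{th CLT}]
Statement \eqref{CLTtheta} follows from \eqref{xi}, Theorem~\ref{th M}(iii) and
Slutsky's lemma. Under (\textbf{HN.3}), the fourth moments of $D_k^\sigma$ and
$D_k^\rho$ are at most $C\delta_k$, and
\begin{align*}
\langle M^\sigma\rangle_n&=(\tau^4-\sigma^4)(|\dT_n^*|-1)
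+2(\nu^2\tau^4-\sigma^4)\,|\dT_{n-1}^{*01}|,\\
\langle M^\rho\rangle_n&=(\nu^2\tau^4-\rho^2)\,|\dT_{n-1}^{*01}|.
\end{align*}
By \eqref{sizes}, Theorem~\ref{th M}(iii) applies to these two martingales, with
$G=\pi(\tau^4-\sigma^4)+2\bar p(\nu^2\tau^4-\sigma^4)$ and
$G=\bar p(\nu^2\tau^4-\rho^2)$ respectively. In view of \eqref{Msigma} and
\eqref{sizes}, this gives \eqref{CLTsigma} and \eqref{CLTrho} with $\sigma_n^2$
and $\rho_n$ in place of $\wh\sigma_n^2$ and $\wh\rho_n$. By
Theorem~\ref{th var}, the differences $\wh\sigma_n^2-\sigma_n^2$ and
$\wh\rho_n-\rho_n$ are $\cO(n/N_n)=o(N_n^{-1/2})$ a.s., so they do not affect
the limit laws.
\end{Proof}

\end{document}
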